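\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\us}{{\uparrow}}
\newcommand{\ds}{{\downarrow}}
\newcommand{\es}{\varnothing}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\code}{code}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
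\setlist[enumerate]{label=(\arabic*)}

\title{Rigid branchwise-real trees of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam-Day constructed rigid branchwise-real trees in which all points have degree $\kappa$, for $2\leq\kappa\leq\cont^+$, and asked about larger $\kappa$. I show in \ZFC\ that every $\kappa\geq2$ is possible, and that the tree can be chosen to have no order-embedding into itself other than the identity. There are $2^{\kappa^{\aleph_0}}$ such trees, none embedding into another, and this number is optimal. They may be taken continuously gradable or not. The cardinality of the tree and the least supremum of a rank function on it can also be prescribed, subject only to restrictions which hold for every rigid tree with all degrees equal to $\kappa$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Keywords}: branchwise-real tree, rigid, order-embedding, stationary set, $\R$-tree}
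\footnotetext{\emph{2020 Mathematics Subject Classification}: 03E05, 06A07, 54F50}}

\section{Introduction}

The subject of this article is rigidity for branchwise-real trees: rooted tree orders with meets, whose branches are copies of real intervals. These orders go back to Favre and Jonsson \cite{FJ}. Choosing a base point in an $\R$-tree produces one, and those which arise in this way are the \emph{continuously gradable} ones \cite{FJ,AD1}. Precise definitions are given in Section~\ref{sec:background}.

A tree is \emph{uniformly $\kappa$-branching} if all its points have degree $\kappa$. The obvious examples have very large automorphism groups. Nevertheless, Adam-Day \cite{AD2} proved that for $2\leq\kappa\leq\cont^+$ there are uniformly $\kappa$-branching branchwise-real trees which are \emph{rigid}, meaning that their only automorphism is the identity. He found both a continuously gradable example and one which is not. The bound $\cont^+$ reflects his supply of suitably generic colourings of $(0,\infty)$. He asked whether it can be exceeded, and raised the possibility that \ZFC\ does not decide the matter. I know of no later work on this question.

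I remove the bound, in \ZFC, and strengthen the conclusion. For every cardinal $\kappa\geq2$, Theorem~\ref{thm:main} provides uniformly $\kappa$-branching branchwise-real trees $X_B$, indexed by the subsets $B$ of $\kappa^{\aleph_0}$, such that there is exactly one order-embedding $X_B\to X_{B'}$ if $B\subseteq B'$, and none otherwise. The embeddings are not assumed to be continuous or to preserve meets. In particular each $X_B$ embeds into itself only by the identity, which goes beyond \cite{AD2} even for $\kappa=2$. The trees can be made all continuously gradable, or all not.

The result is sharp in three respects. First, there are only $2^{\kappa^{\aleph_0}}$ uniformly $\kappa$-branching branchwise-real trees up to isomorphism. Second, call the least supremum of a rank function on a tree its \emph{height}. The height of a rigid example must be a multiple of $\omega^2$, and the $X_B$ can be given any such non-zero height up to $\omega_1$. Without rigidity, the possible heights are exactly the limit ordinals up to $\omega_1$ (Theorem~\ref{thm:heights}); this answers a second question from \cite{AD2}. Third, the cardinality of an example must lie between $\max(\kappa,\cont)$ and $\kappa^{\aleph_0}$, and every cardinal in this range occurs (Theorem~\ref{thm:size}). As applications, I show that uniform branching places no restriction on automorphism groups, and that there are $\R$-trees of any constant valence at least $3$ with no continuous injective self-map but the identity. By contrast, the complete $\R$-tree of a given constant valence is unique and homogeneous \cite{MNO,DP}, and Azuelos \cite{Az} has found uncountably many incomplete homogeneous ones.

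As in \cite{AD2}, the trees are grown by attaching spines, and a colouring decides which branches are extended at limit stages. Here, however, the colouring is applied to infinite sequences of spines, rather than to the points of one spine. Copies of a tree $\nu^{<\omega}$ are planted everywhere, and each copy receives its own set of colours, which specifies the branches through it that are extended. This set of colours survives any embedding, and so the copy cannot be moved.

Several ideas are borrowed. Building rigid structures out of mutually non-embeddable trees with $\omega+1$ levels is Shelah's method \cite{Sh136,Sh331}. So is the use, for this purpose, of stationary sets at regular cardinals and of diagonalisation at singular strong limits. Height and gradability are controlled by a variant of the tree of closed subsets of a stationary set \cite{BHK,To}, thinned out in the manner of Bernstein. The proof of Theorem~\ref{thm:main} uses only textbook set theory \cite{Jech} and some basic facts from \cite{AD1,AD2}. The main theorem of \cite{Sh331} is needed just once, to prescribe the cardinality in Section~\ref{sec:size}.

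\section{Background}\label{sec:background}

The terminology is mostly that of \cite{AD2}. In a partial order, write $\us x=\{y\mid y\geq x\}$ and $\ds x=\{y\mid y\leq x\}$, and write $x\perp y$ when $x$ and $y$ are incomparable. A \emph{branch} is a maximal chain, and a \emph{ray} is a non-empty final segment of one. An \emph{embedding} is a map $f$ such that $x\leq y$ if and only if $f(x)\leq f(y)$. Sequences are ordered by extension, and $\lh(t)$ is the length of $t$. If $g$ is an embedding between trees of sequences and $\eta$ is an $\omega$-sequence, put $\bar g(\eta)=\bigcup_n g(\eta\restr n)$. Limit ordinals are non-zero, and $\kappa-1$ means $\kappa$ when $\kappa$ is infinite.

\begin{definition}
A \emph{branchwise-real tree} is a partial order $X$ with a least element, in which each $\ds x$ is a chain, each pair $x,y$ has a meet $x\wedge y$, and each branch is isomorphic to an interval of $\R$. The \emph{components above $x$} are the classes of $\us x\setminus\{x\}$ under the relation $y\wedge z>x$, and the \emph{degree} of $x$ is their number.
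\end{definition}

An \emph{$\R$-grading} is a strictly increasing map into $\R$. It is \emph{continuous} if it takes each interval $[x,y]$ onto an interval. A branchwise-real tree with an $\R$-grading also has a continuous one \cite[Theorem~30]{AD1}, and is then called \emph{continuously gradable}.

\begin{definition}
A \emph{rank function} on a branchwise-real tree $X$ is a non-decreasing map $\rho\colon X\to\omega_1$ such that:
\begin{enumerate}[label=(RF\arabic*),leftmargin=*]
\item the ranks along any branch form an initial segment of the ordinals;
\item the points of rank $\alpha$ form an antichain if $\alpha$ is zero or a limit;
\item they form a union of pairwise incomparable rays if $\alpha$ is a successor.
\end{enumerate}
The \emph{height} of $X$ is the least value of $\sup\rho[X]$ over all rank functions $\rho$.
\end{definition}

Every branchwise-real tree has a rank function, and one of countable height is continuously gradable \cite[\S3]{AD2}. The following is immediate from (RF2) and (RF3).
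\begin{equation}\label{eq:split}
\text{If $y,z>x$ and $y\perp z$, then $\rho(y)>\rho(x)$ or $\rho(z)>\rho(x)$.}
\end{equation}

Each ray $R$ in (RF3), of rank $\alpha+1$ say, has a \emph{base}: a point $b$ of rank $\alpha$ such that $R\cap\ds y=(b,y]$ for $y\in R$. Indeed, take $b$ to be the greatest point of rank $\alpha$ below $y$. This exists by (RF1) and (RF2) unless $\alpha$ is a successor. In that case the points of rank $\alpha$ below $y$ lie on one ray, and $b=w\wedge y$ for any $w\not\leq y$ on that ray. A component above $b$ contains exactly one ray of rank $\rho(b)+1$ based at $b$, unless it is the component into which a ray of rank $\rho(b)$ continues. Thus a rank function records a way of growing the tree by attaching rays.

\begin{lemma}\label{lem:bounds}
Let $\kappa\geq2$ and let $X$ be a branchwise-real tree.
\begin{enumerate}
\item If all degrees in $X$ are at most $\kappa$, then $|X|\leq\kappa^{\aleph_0}$.
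\item If $X$ is uniformly $\kappa$-branching, then $|X|\geq\max(\kappa,\cont)$ and the height of $X$ is a limit ordinal. If $X$ is also rigid, its height is a multiple of $\omega^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a rank function $\rho$ whose supremum is the height $\gamma$ of $X$.

(1) Each point is the base of at most $\kappa$ rays. A point of limit rank is determined by its predecessors, because meets exist and branches are dense. It is therefore determined by countably many points of lower rank. By induction there are at most $\kappa^{\aleph_0}$ points of each rank, and $\omega_1\leq\kappa^{\aleph_0}$.

(2) The bound on $|X|$ is clear. By \eqref{eq:split} there is no largest rank, so $\gamma$ is a limit. Suppose that $\gamma=\delta+\omega$, with $\delta$ zero or a limit, and take $x$ of rank $\delta$. Then $\us x$ is grown in $\omega$ stages, by attaching $\kappa$ copies of $(0,\infty)$ to $x$ and $\kappa-1$ copies to every later point. So the components above $x$ are all isomorphic. Exchanging two of them gives a non-trivial automorphism of $X$.
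\end{proof}

\section{How to grow a tree from a plan}\label{sec:plans}

Fix a cardinal $\kappa\geq2$, and put:
\[
\theta=\max(\kappa,\cont),\qquad\lambda=\kappa^{\aleph_0}=\theta^{\aleph_0}.
\]
This section puts coordinates on the growing process of \cite[\S3]{AD2}. Let $\Sigma$ be the ordinal $\theta+\theta$. Its elements are \emph{letters}, and the letters $j\geq\theta$ are \emph{markers}. Note that $|\Sigma^{<\omega_1}|=\lambda$.

For $t\in\Sigma^{<\omega_1}$, let $J_t$ be $(0,\infty)$ if $\lh(t)$ is a successor, and $[0,\infty)$ otherwise. Choose $a_t\colon\Sigma\to J_t$ such that every point of $J_t$ has exactly $\kappa-1$ preimages, and $a_t(j)\geq1$ for all $j<\theta$. This is possible because $\cont\cdot(\kappa-1)=\theta$.

\begin{definition}
A \emph{plan} is a non-empty set $T\subseteq\Sigma^{<\omega_1}$ which is closed under taking initial segments and under appending a letter, and which has no uncountable chain. Let $X(T)=\{(t,r)\mid t\in T,\ r\in J_t\}$. Declare $(s,q)\leq(t,r)$ if either $s=t$ and $q\leq r$, or $s\cat j\subseteq t$ and $q\leq a_s(j)$ for some letter $j$.
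\end{definition}

So each $t\in T$ names a \emph{spine} $\{t\}\times J_t$, and the spine $t\cat j$ is attached to it at $a_t(j)$. Write $\pi(t,r)=t$, and let $C_t=\{x\in X(T)\mid\pi(x)\supseteq t\}$. The following facts are immediate.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item If $x<y$ and $\pi(x)\neq\pi(y)$, then $C_{\pi(y)}\subseteq\us x$.
\item For each $x$ there is $u\in T$, ending in a marker, with $C_u\subseteq\us x$.
\item For each $u\in T$, the map $s\mapsto(u\cat s,1)$ is an embedding on the set of marker-free sequences $s$ with $u\cat s\in T$.
\end{enumerate}

\begin{lemma}\label{lem:plan}
Let $T$ be a plan.
\begin{enumerate}
\item $X(T)$ is a uniformly $\kappa$-branching branchwise-real tree.
\item It has a rank function $\rho$ with $\rho(t,r)\leq\lh(t)+1$.
\item It is continuously gradable if, for each letter $j$, the lengths of the members of $T$ beginning with $j$ are bounded below $\omega_1$.
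\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $(\es,0)$ is least and each $\ds x$ is a chain. Given $x$ and $y$, let $u$ be the longest common initial segment of $\pi(x)$ and $\pi(y)$. Both points have a greatest lower bound on the spine $u$, and the smaller of these bounds is $x\wedge y$.

A branch of $X(T)$ is a countable well-ordered sum of intervals. A summand has a least element just when its index is zero or a limit. It has a greatest element just when it is not the last summand. Such a sum is dense, separable and Dedekind complete, so it is isomorphic to a real interval. The components above $(t,r)$ are the $\kappa-1$ sets $C_{t\cat j}$ with $a_t(j)=r$, together with one containing the rest of the spine $t$.

(2) Put $\rho(t,0)=\lh(t)$ when $0\in J_t$. The set $\{t\}\times(0,\infty)$ is a ray. Give it rank $\rho(b)+1$, where $b=(s,a_s(j))$ if $t=s\cat j$, and $b=(t,0)$ otherwise. By induction $\lh(t)\leq\rho(t,r)\leq\lh(t)+1$, and (RF1)--(RF3) follow.

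(3) The map $(t,r)\mapsto(\lh(t),r)$ is strictly increasing from $C_{\langle j\rangle}$ into a lexicographic product $\gamma_j\times[0,\infty)$ with $\gamma_j$ countable. This product embeds into $(a_\es(j),\infty)$. Together with $(\es,r)\mapsto r$, these maps give an $\R$-grading.
\end{proof}

\section{Uniformly branching trees with no non-trivial embeddings}\label{sec:main}

Here is the main result. Its proof occupies this section and the next.

\begin{theorem}\label{thm:main}
Let $\kappa\geq2$ be any cardinal, let $\lambda=\kappa^{\aleph_0}$, and let $\gamma\leq\omega_1$ be a non-zero multiple of $\omega^2$. There are uniformly $\kappa$-branching, continuously gradable branchwise-real trees $X_B$ of height $\gamma$, for $B\subseteq\lambda$, such that:
\begin{enumerate}
\item $X_B\subseteq X_{B'}$ if and only if $B\subseteq B'$;
\item these inclusions are the only embeddings between the trees. In particular, the identity is the only embedding of $X_B$ into itself.
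\end{enumerate}
For $\gamma=\omega_1$, there is also such a family in which no tree is continuously gradable.
\end{theorem}

An antichain of size $2^\lambda$ in $\mathcal P(\lambda)$ thus gives $2^\lambda$ rigid trees, none embedding into another. By Lemma~\ref{lem:bounds} there cannot be more.

The first ingredient is a colouring which no pair of embeddings can avoid.

\begin{lemma}[Colouring Lemma]\label{lem:colouring}
Let $\nu$ be an infinite cardinal which is regular or a strong limit. There is $c\colon\nu^\omega\to\nu$ such that, for all embeddings $g,h\colon\nu^{<\omega}\to\nu^{<\omega}$ and all $i<\nu$, some $\eta\in\nu^\omega$ satisfies $c(\bar g(\eta))=c(\bar h(\eta))=i$.
\end{lemma}

Its proof uses a diagonalisation. Spaces of $\omega$-sequences carry the product of discrete topologies.

\begin{lemma}\label{lem:diagonal}
Let $\chi$ be $\omega$ or a strong limit cardinal of cofinality $\omega$. Any partial function from $\chi^\omega$ to $\chi$, defined on at most $\chi$ points, extends to a total function $c$ with the following property. If $Z\subseteq\chi^\omega$ is closed with $|Z|>\chi$, if $p,q\colon Z\to\chi^\omega$ are continuous injections, and if $i<\chi$, then some $\eta\in Z$ satisfies $c(p(\eta))=c(q(\eta))=i$.
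\end{lemma}

\begin{proof}
Recall that $\chi^{\aleph_0}=2^\chi$. Any such $Z$ has size $2^\chi$ (compare \cite{St}). For $\chi=\omega$ this is the perfect set theorem. Otherwise, let $W$ be the tree of finite sequences with more than $\chi$ extensions in $Z$. At most $\chi$ members of $Z$ have a finite initial segment outside $W$, so more than $\chi$ branches of $W$ pass through each $s\in W$. Since $\xi^{\aleph_0}<\chi$ for cardinals $\xi<\chi$, for each such $\xi$ some level of $W$ has more than $\xi$ nodes above $s$. Applying this repeatedly, along cardinals $\xi_n$ increasing to $\chi$, gives $\prod_n\xi_n=2^\chi$ branches of $W$. They all lie in $Z$.

The space $\chi^\omega$ has weight $\chi$, so there are $2^\chi$ quadruples $(Z,p,q,i)$. List them in order type $2^\chi$. When a quadruple is reached, fewer than $2^\chi$ points have been coloured. Choose $\eta\in Z$ with neither $p(\eta)$ nor $q(\eta)$ coloured, and give both the colour $i$. At the end, give any remaining points the colour $0$.
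\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colouring}]
If $\nu$ has cofinality $\omega$, apply Lemma~\ref{lem:diagonal} with $Z=\nu^\omega$.

Suppose next that $\nu$ is regular and uncountable. By Solovay's theorem, there are disjoint stationary sets $E_i\subseteq\nu$, for $i<\nu$, of ordinals of cofinality $\omega$. Put $c(\eta)=i$ if $\sup\eta\in E_i$, and $c(\eta)=0$ if there is no such $i$. Let $g$, $h$ and $i$ be given. As $g$ and $h$ are injective, for $s\in\nu^{<\omega}$ and $\xi<\nu$ there is $j(s,\xi)<\nu$ such that $g(s\cat j(s,\xi))$ and $h(s\cat j(s,\xi))$ both have an entry above $\xi$. Choose $\delta\in E_i$ such that $g$ and $h$ map $\delta^{<\omega}$ into itself, and $j(s,\xi)<\delta$ for all $s\in\delta^{<\omega}$ and $\xi<\delta$. Take $(\xi_n)$ cofinal in $\delta$, and put $\eta(n)=j(\eta\restr n,\xi_n)$. Then $\bar g(\eta)$ and $\bar h(\eta)$ both have supremum $\delta$.

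Finally, let $\nu$ be a singular strong limit of uncountable cofinality $\tau$. Fix a continuous sequence of cardinals $(\nu_\alpha)_{\alpha<\tau}$ cofinal in $\nu$, with $\nu_0>\tau$ and $\nu_{\alpha+1}\geq2^{\nu_\alpha}$. Let $S$ be the set of $\alpha<\tau$ of cofinality $\omega$. For $\alpha\in S$, the cardinal $\nu_\alpha$ is a strong limit of cofinality $\omega$, and $\bigcup_{\beta<\alpha}\nu_\beta^\omega$ has size at most $\nu_\alpha$. So we can build $c$ by recursion on $\alpha\in S$, extending it to $\nu_\alpha^\omega$ by Lemma~\ref{lem:diagonal}.

Given $g$, $h$ and $i$, choose $\beta_0$ with $\nu_{\beta_0}>i$. Consider the closed sets:
\[
Z_\alpha=\{\eta\in\nu_\alpha^\omega\mid\bar g(\eta),\bar h(\eta)\in\nu_\alpha^\omega\}\qquad(\alpha\in S,\ \alpha>\beta_0).
\]
It suffices to show that $|Z_\alpha|>\nu_\alpha$ for one such $\alpha$. If not, write each $Z_\alpha$ as an increasing union $\bigcup_{\beta<\alpha}Z_{\alpha,\beta}$ with $|Z_{\alpha,\beta}|\leq\nu_\beta$. Let $Y_\beta$ be the set of ordinals occurring in members of the sets $Z_{\alpha,\beta}$, as $\alpha$ varies. Then $|Y_\beta|\leq\nu_\beta<\nu$. Recursively choose $\eta(n)\in\nu\setminus Y_{\beta_n}$, and then $\beta_{n+1}>\beta_n$ such that $\eta\restr(n+1)$ and its images under $g$ and $h$ have all entries below $\nu_{\beta_{n+1}}$. For $\alpha=\sup_n\beta_n$ we get $\eta\in Z_\alpha$. Hence $\eta\in Z_{\alpha,\beta_n}$ for some $n$, contrary to the choice of $\eta(n)$.
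\end{proof}

Now choose $\nu$ as follows. If $\kappa\leq\cont$, let $\nu=\omega$. If $\kappa>\cont$ is a strong limit, let $\nu=\kappa$. Otherwise take $\xi<\kappa\leq2^\xi$, and let $\nu=\max(\xi,\cont)^+$. In every case:
\[
\nu\leq\theta,\qquad 2^\nu\geq\lambda,\qquad\text{and either }\nu=\omega\text{ or }\nu>\cont.
\]
Fix $c_0\colon\omega^\omega\to\omega$ as in Lemma~\ref{lem:diagonal}. Fix $c$ as in the Colouring Lemma, taking $c=c_0$ if $\nu=\omega$. Write $N=\nu^{<\omega}$. The next definition gives the invariant which will tell different parts of the tree apart.

\begin{definition}
A partial order $Q$ \emph{carries} a set $A\subseteq\nu$ if there are embeddings $g\colon N\to N$ and $e\colon N\to Q$ such that the chain $\{e(\eta\restr n)\mid n<\omega\}$ has an upper bound in $Q$ whenever $c(\bar g(\eta))\in A$. The pair $(g,e)$ is a \emph{witness}.
\end{definition}

If $Q$ carries $A$, then so does any order into which $Q$ embeds. If $(g,e)$ is a witness and $h\colon N\to N$ is an embedding, then $(gh,eh)$ is another witness, called a \emph{refinement}. For instance, we may refine by $s\mapsto s_0\cat s$. Also, any choice of extensions $s^*\supseteq s$, for $s\in N$, yields an embedding $h$ by the recursion:
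\begin{equation}\label{eq:fusion}
h(\es)=\es^*,\qquad h(s\cat j)=(h(s)\cat j)^*.
\end{equation}
By the Colouring Lemma, $c\circ\bar g$ takes every value, whatever the embedding $g$.

\begin{lemma}\label{lem:transfer}
Let $T$ be a plan and $x\in X(T)$. Any witness that $\us x$ carries $A$ has a refinement $(g,e)$ such that $\pi e$ is an embedding and $C_t\subseteq\us x$, where $t=\pi e(\es)$. In particular, $\{v\in T\mid v\supseteq t\}$ carries $A$.
\end{lemma}

\begin{proof}
Let $(g_0,e_0)$ be the given witness. For $s\in N$, the points $e_0(s\cat0)$ and $e_0(s\cat1)$ are incomparable, so they do not both lie on the spine of $e_0(s)$. Choose $s^*\supsetneq s$ with $\pi e_0(s^*)\neq\pi e_0(s)$. By (P1), $C_{\pi e_0(s^*)}\subseteq\us e_0(s)$. Define $h$ by \eqref{eq:fusion}, and put $(g,e)=(g_0h,e_0h)$.

Then $\pi e$ is strictly increasing, and $C_t\subseteq\us e_0(\es)\subseteq\us x$. For $j\neq j'$, the sets $C_{\pi e(s\cat j)}$ and $C_{\pi e(s\cat j')}$ lie above the incomparable points $e_0(h(s)\cat j)$ and $e_0(h(s)\cat j')$. They are therefore disjoint, which means that $\pi e(s\cat j)\perp\pi e(s\cat j')$. So $\pi e$ is an embedding. As $\pi$ takes upper bounds to upper bounds, $(g,\pi e)$ is a witness for the last assertion.
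\end{proof}

The construction has one further parameter, which will be used in the next section to control height and gradability.

\begin{definition}
A \emph{skeleton} is a non-empty set $K\subseteq\omega_1^{<\omega_1}$, closed under initial segments and without uncountable chains, which does not carry $\{i\}$ for any $i$ with $0<i<\nu$.
\end{definition}

Fix a skeleton $K$. Since $2^\nu\geq\lambda$, we can assign to each $u\in\Sigma^{<\omega_1}$ ending in a marker a non-empty \emph{label} $A_u\subseteq\nu\setminus\{0\}$, so that no label is contained in the label of a different sequence. The \emph{cluster} of $u$ is $\{u\cat s\mid s\in N\}$. Let $P$ be the set of sequences in $\Sigma^\omega$ which begin with $0$ and contain infinitely many markers. It has size $\lambda$.

For $B\subseteq P$, let $T_B$ consist of those $t\in\Sigma^{<\omega_1}$ for which every initial segment $v\subseteq t$ of limit length satisfies one of the following.
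\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item $v\in B$.
\item $v=u\cat\eta$, where $u$ ends in a marker, $\eta\in\nu^\omega$ and $c(\eta)\in A_u$.
\item $v\in K$.
\end{enumerate}
The three cases exclude one another, as one sees by looking at the markers. In (L2), $u$ is determined by $v$, since it ends at the last marker. An initial segment whose length is a non-zero multiple of $\omega^2$ can only satisfy (L3). Hence $T_B$ has no uncountable chain, and is a plan. Put $X_B=X(T_B)$.

We have $T_B\cap P=B$, so $X_B\subseteq X_{B'}$ if and only if $B\subseteq B'$. Each $X_B$ is a downwards closed subset of $X_P$. For $u\in T_B$ ending in a marker, the set $C_u$ carries $A_u$ in $X_B$: by (P3) and (L2), the identity and $s\mapsto(u\cat s,1)$ form a witness. The next lemma is a converse.

\begin{lemma}\label{lem:locate}
Let $t\in T_P$ have infinite length, and suppose that $\{v\in T_P\mid v\supseteq t\}$ carries a non-empty set $A\subseteq\nu\setminus\{0\}$. Then $A\subseteq A_u$ for some $u\in T_P$ which ends in a marker and is comparable with $t$.
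\end{lemma}

\begin{proof}
Let $(g,e)$ be a witness. Whenever $c(\bar g(\eta))\in A$, the sequence $\bar e(\eta)$ lies in $T_P$ and has limit length greater than $\omega$. So it satisfies (L2) or (L3).

If $e[N]\subseteq K$, these sequences are marker-free, and therefore satisfy (L3). Then $K$ carries $A$, which is impossible. So some $e(s_0)$ is outside $K$. After refining by $s\mapsto s_0\cat s$ we may assume that $e[N]\cap K=\es$. Now $\bar e(\eta)$ satisfies (L2) whenever $c(\bar g(\eta))\in A$.

Suppose that every $s\in N$ has an extension $s^*$ such that no cluster contains both $e(s)$ and $e(s^*)$. Define $h$ by \eqref{eq:fusion}, and choose $\eta$ with $c(\bar g(\bar h(\eta)))\in A$. The sequence $\bar e(\bar h(\eta))$ satisfies (L2), so all its sufficiently long proper initial segments lie in one cluster. This contradicts the construction of $h$.

Distinct clusters are disjoint, so there are $s_1$ and $u$ such that $e(s)$ lies in the cluster of $u$ for all $s\supseteq s_1$. Note that $u$ is comparable with $t$. Refining again, we may assume that $e(s)=u\cat e'(s)$ for an embedding $e'\colon N\to N$. Take $i\in A$. The Colouring Lemma gives $\eta$ with $c(\bar g(\eta))=c(\bar e'(\eta))=i$. Then $u\cat\bar e'(\eta)$ satisfies (L2), and so $i\in A_u$.
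\end{proof}

\begin{proposition}\label{prop:cones}
Let $x\in X_B$ and $y\in X_P$ be incomparable. Then $X_B\cap\us x$ does not embed into $X_P\cap\us y$.
\end{proposition}

\begin{proof}
Let $f$ be such an embedding. We first move up to a point whose image lies on a spine with an infinite name. By (P2), $X_B\cap\us x$ carries some label $A$, with witness $(g,e)$. Applying Lemma~\ref{lem:transfer} to $(g,fe)$, we may assume that $\pi fe$ is an embedding. Choose $\eta$ with $c(\bar g(\eta))\in A$, and let $x'\in X_B$ be an upper bound of the points $e(\eta\restr n)$. Then $\pi f(x')$ has infinite length.

By (P2) again, take $u\in T_B$ ending in a marker with $C_u\subseteq\us x'$; this inclusion holds in $X_P$ too. Now $X_B\cap\us x'$ carries $A_u$, and hence so does $\us f(x')$. Lemma~\ref{lem:transfer} gives $t\supseteq\pi f(x')$ such that $C_t\subseteq\us y$ and $\{v\in T_P\mid v\supseteq t\}$ carries $A_u$. By Lemma~\ref{lem:locate}, $A_u\subseteq A_{u'}$ for some $u'$ comparable with $t$. The choice of labels forces $u'=u$. So $C_u$ meets $C_t$, and $x$ and $y$ have a common upper bound. This contradicts $x\perp y$.
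\end{proof}

\begin{corollary}\label{cor:local}
If $x\in X_B$ and $f\colon X_B\cap\us x\to X_P$ is an embedding, then $f(y)=y$ for all $y>x$ in $X_B$. Every embedding $X_B\to X_P$ is the inclusion.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cones}, $f(w)$ is comparable with $w$ for every $w$ in the domain. Take $y>x$. If $f(y)>y$, then since $y$ is branching we can choose $w>y$ in $X_B$ with $w\perp f(y)$. As $f(w)>f(y)$, we get $f(w)\perp w$, a contradiction. If $f(y)<y$, choose $w\in X_B$ above $\max(x,f(y))$ with $w\perp y$. Then $f(w)\perp f(y)$ and $w>f(y)$, so again $f(w)\perp w$. Thus $f(y)=y$.

If $x$ is the root, then $f(x)$ lies below every other point of $X_B$, and so it is the root too.
\end{proof}

\section{Trees of every possible height}\label{sec:height}

It remains to find suitable skeletons. They must contain enough limits to force the height up, but too few to carry a non-zero colour.

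Let $\gamma\leq\omega_1$ be a limit ordinal. Put $E=\gamma$ if $\gamma$ is countable, and otherwise let $E\subseteq\omega_1$ be stationary and co-stationary. For a strictly increasing sequence of ordinals $k$, let $\|k\|$ be the least ordinal above all its entries. Fix a bijection $b_\beta\colon\omega\to\beta$ for each countable limit $\beta$. When $\|k\|=\beta$, let $\code(k)\in2^\omega$ be the characteristic function of $b_\beta^{-1}[\operatorname{ran}k]$.

\begin{definition}
Let $K_\gamma$ be the set of strictly increasing $k\in\gamma^{<\omega_1}$ such that every $k'\subseteq k$ of limit length satisfies $\|k'\|\in E$ and $c_0(\code(k'))=0$.
\end{definition}

Note that $\lh(k)\leq\|k\|<\gamma$ for $k\in K_\gamma$. A \emph{scheme converging to $\beta$} is an embedding $d\colon2^{<\omega}\to K_\gamma$ with $\|\bar d(\eta)\|=\beta$ for all $\eta\in2^\omega$. For such a scheme, $q_d(\eta)=\code(\bar d(\eta))$ defines a continuous injection on $2^\omega$. Indeed, whether $\xi$ occurs in $\bar d(\eta)$ is settled once $\|d(\eta\restr n)\|>\xi$, and an increasing sequence is determined by its range. The choice of $c_0$ therefore gives the following.
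\begin{equation}\label{eq:limit}
\text{If $d$ converges to $\beta\in E$, then $\bar d(\eta)\in K_\gamma$ for some $\eta$.}
\end{equation}

\begin{lemma}\label{lem:skeleton}\
\begin{enumerate}
\item $K_\gamma$ is a skeleton.
\item If $\gamma$ is countable, then any branchwise-real tree into which $K_\gamma$ embeds has height at least $\gamma$.
\item $K_{\omega_1}$ has no $\R$-grading.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An uncountable chain would give a club subset of $\omega_1$ contained in $E$. If $\nu>\cont$, then $N$ does not embed into $K_\gamma$ at all, because $|K_\gamma|\leq\cont$. So let $\nu=\omega$, and suppose that $(g,e)$ witnesses that $K_\gamma$ carries $\{i\}$. Choose $s_0\in N$ to minimise the countable ordinal $\beta=\sup\{\|e(s)\|\mid s\supseteq s_0\}$. This supremum is not attained, and it is the same above every extension of $s_0$. Hence there is an embedding $h\colon2^{<\omega}\to N$ such that $d=eh$ is a scheme converging to $\beta$. By the choice of $c=c_0$, there is $\eta\in2^\omega$ with:
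\[
c_0(\bar g(\bar h(\eta)))=c_0(q_d(\eta))=i.
\]
Since $(g,e)$ is a witness, $\bar d(\eta)\in K_\gamma$. Thus $i=0$.

(2) Fix an embedding and a rank function, and let $\sigma(k)$ be the rank of the image of $k$. By \eqref{eq:split}, appending one of $\|k\|$ and $\|k\|+1$ to $k$ increases $\sigma$. Call this a \emph{step}. Say that $k$ is \emph{good} if $\sigma(k)+\omega>\|k\|$. The empty sequence is good, and appending either of these two ordinals preserves goodness. We prove by induction on limits $\beta\leq\gamma$ that every good $k$ with $\|k\|<\beta$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For each $\alpha<\beta$, it has a good extension $k'$ with $\alpha\leq\|k'\|<\beta$ and $\sigma(k')\geq\alpha$.
\item If $\beta<\gamma$, it has a good extension $k'$ with $\|k'\|=\beta$.
\end{enumerate}
For (a), write $\alpha=\delta+m$, with $\delta$ zero or a limit and $m$ finite. By (b) for $\delta$ we may assume that $\|k\|\geq\delta$. Goodness then gives $\sigma(k)\geq\delta$, and we take $m$ steps. For (b), fix $(\beta_n)$ increasing to $\beta$. By alternately splitting and applying (a), build a scheme $d$ of good extensions of $k$ which converges to $\beta$, with $\sigma(d(s))\geq\beta_{\lh(s)}$. By \eqref{eq:limit} some $\bar d(\eta)$ lies in $K_\gamma$. It is good because $\sigma(\bar d(\eta))\geq\beta$. Finally, (a) for $\beta=\gamma$ shows that $\sup\sigma\geq\gamma$.

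(3) Suppose that $\ell\colon K_{\omega_1}\to(0,1)$ is strictly increasing, and put $m(k)=\sup\{\ell(k')\mid k'\supseteq k\}$. For a large regular $\Omega$, take a countable $\cM\prec H(\Omega)$ containing $\ell$, with $\beta=\cM\cap\omega_1\in E$. Fix $(\beta_n)$ increasing to $\beta$. We build a scheme $d$ with values in $\cM$, starting from $d(\es)=\es$. Given $d(s)$ with $\lh(s)=n$, choose an extension $k\in\cM$ with $\ell(k)>m(d(s))-2^{-n}$. Obtain $d(s\cat0)$ and $d(s\cat1)$ from $k$ by appending two different ordinals from $[\max(\beta_n,\|k\|),\beta)$.

This scheme converges to $\beta$, so by \eqref{eq:limit} some $k=\bar d(\eta)$ lies in $K_{\omega_1}$. For every $n$ we have $m(k)\leq m(d(\eta\restr n))<\ell(k)+2^{-n}$. Thus $m(k)=\ell(k)$, although $k$ has proper extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $P$ with $\lambda$. For any skeleton $K$, the trees $X_B$ of Section~\ref{sec:main} are uniformly $\kappa$-branching and satisfy (1) and (2), by Lemma~\ref{lem:plan} and Corollary~\ref{cor:local}. By (P3), $K$ embeds into each $X_B$. Moreover, for any $t\in T_B$, the longest initial segment of $t$ whose length is a multiple of $\omega^2$ belongs to $K$.

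If $\gamma$ is countable, take $K=K_\gamma$. Then all members of $T_B$ have length less than $\gamma$. By Lemma~\ref{lem:plan}, $X_B$ is continuously gradable and has height at most $\gamma$. By Lemma~\ref{lem:skeleton}(2), the height is exactly $\gamma$.

For continuously gradable trees of height $\omega_1$, take:
\[
K=\{\es\}\cup\{\langle\delta\rangle\cat k\mid\delta\text{ a countable limit ordinal},\ k\in K_\delta\}.
\]
This is a skeleton, since any witness can be refined to lie in a single copy of some $K_\delta$. The members of $T_B$ with a given first letter have lengths bounded below $\omega_1$, so Lemma~\ref{lem:plan}(3) applies. The height is $\omega_1$ by Lemma~\ref{lem:skeleton}(2).

Lastly, take $K=K_{\omega_1}$. By Lemma~\ref{lem:skeleton}(3), $X_B$ is not continuously gradable, and consequently its height is $\omega_1$.
\end{proof}

We can now answer the question of \cite[\S6]{AD2} about heights.

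\begin{theorem}\label{thm:heights}
Let $\kappa\geq2$. The heights of uniformly $\kappa$-branching branchwise-real trees are exactly the limit ordinals $\gamma\leq\omega_1$. The heights of the rigid ones are exactly the non-zero multiples $\gamma\leq\omega_1$ of $\omega^2$.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:bounds} and Theorem~\ref{thm:main}, we need only realise each countable limit $\gamma$. The plan $\Sigma^{<\gamma}$ contains $K_\gamma$. So $X(\Sigma^{<\gamma})$ has height $\gamma$, by (P3) and Lemmas~\ref{lem:plan}(2) and~\ref{lem:skeleton}(2).
\end{proof}

In particular, the rigid tree which is grown in $\omega^2$ stages in \cite{AD2} has height exactly $\omega^2$, a point left undecided there.

\section{Rigid trees of every possible size}\label{sec:size}

By Lemma~\ref{lem:bounds}, the size of a uniformly $\kappa$-branching branchwise-real tree lies between $\theta$ and $\lambda$. These cardinals can differ, for example when $\kappa>\cont$ has countable cofinality. The whole range is available.

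\begin{theorem}\label{thm:size}
Let $\kappa\geq2$ and $\max(\kappa,\cont)\leq\mu\leq\kappa^{\aleph_0}$. Then Theorem~\ref{thm:main} holds with the trees indexed by the subsets of $\mu$, and with every tree of size exactly $\mu$.
\end{theorem}

In place of the Colouring Lemma I use the following deep result. It is the main theorem of \cite{Sh331}, in the case called there the full $(\theta,\theta,\cont,\aleph_0)$-super-bigness property (see Definitions 1.1 and 1.4 of that paper).

\begin{theorem}[Shelah]\label{thm:shelah}
Let $\theta>\cont$. There are sets $I_i\subseteq\theta^{\leq\omega}$ for $i<\theta$, each of size $\theta$ and closed under initial segments, and any two sharing only $\es$, with the following property. Given $i<\theta$, a large enough regular $\Omega$ and $z\in H(\Omega)$, there are $\eta\in I_i\cap\theta^\omega$ and
\[
\cM_0\prec\cN_0\prec\cM_1\prec\cN_1\prec\dots\prec H(\Omega),
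\]
with $z\in\cM_0$ and $\cM_n\cap\cont=\cM_0\cap\cont$ for all $n$, such that:
\begin{enumerate}[label=(\alph*)]
\item for each $n$, some finite initial segment $s_n$ of $\eta$ lies in $\cN_n\setminus\cM_n$;
\item if $j\neq i$ and $\zeta\in I_j\cap\theta^\omega$, then for all large $n$ no finite initial segment of $\zeta$ lies in $\cN_n\setminus\cM_n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
If $\theta=\cont$ then $\theta=\mu=\lambda$, and there is nothing to prove. So let $\theta>\cont$. Take $K$ as in the proof of Theorem~\ref{thm:main}, noting that $|K|\leq\cont$. Shrink $P$ to a set of size $\mu$. Labels will now be subsets of $\theta$. Define $T_B$ and $X_B$ as before, but with (L2) replaced by:
\begin{enumerate}[leftmargin=*,label=(L2$'$)]
\item $v=u\cat\eta$, where $u$ ends in a marker and $\eta\in I_i\cap\theta^\omega$ for some $i\in A_u$.
\end{enumerate}

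Partition $\theta$ into sets $D_{\alpha,\xi}$ of size $\theta$, for $\alpha<\omega_1$ and $\xi<\theta$. In each, choose non-empty subsets $A_p^{\alpha,\xi}$ for $p\in\Sigma^\omega$, none contained in another. Give the finite $u$ the label $\{0\}$, and label the other members of $T_P$ by recursion on their length $\alpha$. Inductively, each $p\in T_P$ of length $\omega$ has at most $\theta$ extensions of length $\alpha$ in $T_P$. List without repetition those ending in a marker, using indices $\xi<\theta$, and give the $\xi$th the label $A_p^{\alpha,\xi}$. This ensures the following.
\begin{enumerate}[leftmargin=*,label=($*$)]
\item If $u\in T_P$ is infinite and ends in a marker, and $p\in T_P$ has length $\omega$, then some $i\in A_u$ belongs to the label of no $u'\in T_P$ with $u'\supseteq p$ and $u'\neq u$.
\end{enumerate}
It also gives $|X_P|=\mu$. By using only those $B$ which contain a fixed $B_0\subseteq P$ with $|B_0|=|P\setminus B_0|=\mu$, we make all the trees have size $\mu$. The arguments for height and gradability are unchanged, as is the deduction of Corollary~\ref{cor:local}. So it suffices to reprove Proposition~\ref{prop:cones}.

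Let $f$ embed $X_B\cap\us x$ into $\us y$, where $x\perp y$. Take any $u\in T_B$ ending in a marker with $C_u\subseteq\us x$, and any $i\in A_u$. Define an embedding $e\colon I_i\to X_P$ by $e(s)=f(u\cat s,1)$. Apply Theorem~\ref{thm:shelah} with $z=(e,K,\theta)$. Every set of size at most $\cont$ which belongs to $\cM_0$ has the same elements in $\cN_n$ as in $\cM_n$; this applies to $\R$ and to $K$. Since $e(s_n)\in\cN_n\setminus\cM_n$, it follows that:
\[
v_n:=\pi e(s_n)\in\cN_n\setminus\cM_n,\qquad v_n\notin K.
\]
The $s_n$ increase, so the $v_n$ form a strictly increasing sequence below $\pi e(\eta)$. In particular $\pi e(\eta)$ is infinite. Replacing $x$ by $(u\cat\eta,1)$, we may thus assume that $\pi(x)$ and $\pi f(x)$ are both infinite.

Now run the same argument again, choosing $i\in A_u$ by $(*)$ for $p=\pi f(x)\restr\omega$. The union $v=\bigcup_nv_n$ lies in $T_P\setminus K$ and has limit length greater than $\omega$. Hence $v=u'\cat\zeta$, with $u'\supseteq p$ and $\zeta\in I_j$ for some $j\in A_{u'}$. For large $n$ we can recover $u'$ from $v_n$, by cutting after the last marker. So $u'\in\cM_n$ for all large $n$, and then the part of $v_n$ after $u'$ is an initial segment of $\zeta$ in $\cN_n\setminus\cM_n$. By (b), $j=i$, and by $(*)$, $u'=u$. Thus $e(\eta)\in C_u$ lies above both $x$ and $y$, a contradiction.
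\end{proof}

\section{Automorphism groups and $\R$-trees}\label{sec:applications}

Take the trees $X_B$ built in the proof of Theorem~\ref{thm:main}, with $\gamma=\omega^2$. Let $R_B$ be the component above the root of $X_B$ which contains $(\es,1)$. Every member of $P$ begins with $0$, so $R_B\subseteq R_{B'}$ only if $B\subseteq B'$. Since $R_B$ has no minimal element, Corollary~\ref{cor:local} shows that every embedding $R_B\to R_{B'}$ is an inclusion. These components let us fill out an arbitrary tree without changing its symmetries.

\begin{theorem}\label{thm:groups}
Let $\kappa\geq2$, and let $Y$ be a branchwise-real tree with all degrees at most $\kappa$. There is a uniformly $\kappa$-branching branchwise-real tree $X\supseteq Y$ such that restriction is an isomorphism $\operatorname{Aut}(X)\to\operatorname{Aut}(Y)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bounds}, $Y$ has at most $\lambda$ components in total, above all its points. Among the $R_B$ there are $2^\lambda$, none of which embeds into another. From these choose distinct $Q_j$, for $j<\kappa$, none isomorphic to a component of $Y$. For $y\in Y$, let $n(y)$ be the least cardinal with $\deg(y)+n(y)=\kappa$. Attach one copy of $Q_j$ as a new component above $y$, for each $j<n(y)$. The result $X$ is a uniformly $\kappa$-branching branchwise-real tree. Each automorphism of $Y$ extends to $X$ in the obvious way.

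No component $C$ of $X$ which meets $Y$ is isomorphic to any $Q_j$. This holds by choice if $C\subseteq Y$. Otherwise $C$ contains a copy of $Q_0$ lying strictly above one of its points. An isomorphism $C\to Q_j$ would then give a non-surjective embedding $Q_0\to Q_j$, and there is none.

So $X\setminus Y$ is the union of the components isomorphic to some $Q_j$, and any automorphism $f$ of $X$ preserves $Y$. It must take the copy of $Q_j$ at $y$ to the copy of $Q_j$ at $f(y)$, and there is only one way of doing this. Hence $f$ is determined by its restriction to $Y$.
\end{proof}

The \emph{valence} of a point in an $\R$-tree is the number of connected components of its complement.

\begin{theorem}\label{thm:rtree}
For every cardinal $\kappa\geq2$ there is an $\R$-tree in which every point has valence $\kappa+1$, and whose only continuous injection into itself is the identity.
\end{theorem}

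\begin{proof}
Let $R=R_\es$, and let $\ell$ be a continuous grading of $X_\es$. The metric $\ell(x)+\ell(y)-2\ell(x\wedge y)$ makes $R$ an $\R$-tree, in which the arc from $x$ to $y$ is $[x\wedge y,x]\cup[x\wedge y,y]$ (see \cite{FJ,AD1}). The complement of a point $x$ consists of the $\kappa$ components above $x$ and one more, containing the points below $x$.

A continuous injection $f\colon R\to R$ takes arcs onto arcs, so it preserves and reflects betweenness. Given $x$, choose incomparable $y,y'>x$. Neither of them lies between the other and $x$, so their images are not both in $\ds f(x)$. Say $f(y)\not\leq f(x)$. For $z\geq y$, the point $f(y)$ lies between $f(x)$ and $f(z)$, and hence $f(y)\leq f(z)$. On $\us y$, we have $z\leq z'$ just when $z$ lies between $y$ and $z'$, and likewise on $\us f(y)$. So $f$ is an embedding on $\us y$. By Corollary~\ref{cor:local}, it fixes a point above $x$.

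Thus there are fixed points above every point of $R$. Each $x\in R$ is therefore the median of three fixed points: two in different components above $x$, and one incomparable with $x$. As $f$ preserves medians, $f(x)=x$.
\end{proof}

\section{Open questions}

Of the four questions in \cite[\S6]{AD2}, those on large degrees and on heights are settled above. The other two are answered only in part.

One of them asks for the possible automorphism groups. Theorem~\ref{thm:groups} shows that uniform branching is irrelevant to this problem, but it does not identify the groups.

\begin{question}
Is there an algebraic description of the automorphism groups of branchwise-real trees with all degrees at most $\kappa$?
\end{question}

The other concerns embeddability. By Theorem~\ref{thm:main}, the uniformly $\kappa$-branching branchwise-real trees under embeddability contain a copy of $\mathcal P(\kappa^{\aleph_0})$, and hence of every partial order of size at most $\kappa^{\aleph_0}$. This remains true for the continuously gradable trees of height $\omega^2$.

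\begin{question}
Exactly which partial orders of size at most $2^{\kappa^{\aleph_0}}$ can be realised by uniformly $\kappa$-branching branchwise-real trees under embeddability?
\end{question}

Finally, the choice of $\nu$ in Section~\ref{sec:main} steers around the singular cardinals which are not strong limits.

\begin{question}
Does the Colouring Lemma hold in \ZFC\ for every infinite cardinal $\nu$?
\end{question}

\end{document}
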